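\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Game}{}\renewcommand{\Game}{\mathcal{G}}
\newcommand{\RM}{\mathcal{M}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\pun}{\mathsf{pun}}
\newcommand{\act}{\mathsf{a}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\GF}{\mathbf{GF}}
\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\GR}{\textsf{GR(1)}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
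\newcommand{\NP}{\textsf{NP}}
\newcommand{\SigTwo}{\Sigma^{\mathsf P}_2}
\newcommand{\weak}{\textnormal{\textsc{Weak Implementation}}}
\newcommand{\strong}{\textnormal{\textsc{Strong Implementation}}}

\title{Designing Equilibria with Finite-Memory Rewards:\\ Complexity and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{equilibrium design}, a principal with a limited budget adds rewards to a concurrent mean-payoff game so that a temporal specification holds on some Nash equilibrium (weak implementation) or on all of them (strong implementation). Gutierrez, Najib, Perelli and Wooldridge classified both problems for memoryless rewards and left open rewards computed by a finite-state machine of unbounded size. We settle this case for reward machines with a per-step budget. Weak implementation remains \PSPACE-complete for \LTL{} and \NP-complete for \GR. Strong implementation is decidable exactly when there is one player. In that case it is \PSPACE-complete for \LTL{} and polynomial for \GR. With two players it is as hard as the halting problem, even for budget~$1$, bounded weights and a fixed specification. It is also undecidable in turn-based games with ten players. It follows that the strong improvement problem of Najib and Perelli, for which a $\mathsf{P}^{\NP}$ bound has been stated, is undecidable and cannot be approximated.
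\end{abstract}

\section{Introduction}

When the components of a concurrent system pursue their own objectives, the behaviours to expect are the equilibria of a game, and these may violate the specification of the system. One remedy is to pay the components to behave differently. Gutierrez, Najib, Perelli and Wooldridge~\cite{GNPW19,GNPW24} formalised this for players with mean-payoff goals and a principal with a temporal goal~$\varphi$. Following~\cite{WEKL13}, \weak{} asks for rewards under which some Nash equilibrium satisfies~$\varphi$. \strong{} asks for rewards under which equilibria exist and all of them satisfy~$\varphi$. Their main results place both problems in \PSPACE{} for \LTL, and in \NP{} and $\SigTwo$, respectively, for \GR.

These results assume that a reward depends only on the current state. The assumption excludes some very simple incentives.

\begin{example}
At every step a robot chooses to be in room $l$ or in room $r$. It has no preference between them, and the principal wants both to be visited infinitely often. Under any memoryless reward, staying forever in a best-paid room is optimal. So no budget gives a strong implementation. If the principal remembers the previous room and pays one unit for each change of room, then every optimal behaviour visits both rooms infinitely often.
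\end{example}

The conclusion of~\cite{GNPW24} proposes finite-state transducers as reward schemes, and points out that the search space is then unbounded. Najib and Perelli~\cite{NP24} introduced such \emph{reward machines}, with a bound on the amount paid per step, for a principal whose own goal is a mean-payoff. They state $\mathsf{P}^{\NP}$ upper bounds for approximate weak and strong versions of their problem. This suggests that memory can be added at little computational cost.

We show that this is true for weak implementation and false for strong implementation, and we determine the number of players at which decidability is lost. Table~\ref{tab:results} lists the results. The upper bounds are exact rather than approximate.

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & \LTL{} Spec. & \GR{} Spec.\\
\midrule
\emph{Memoryless schemes}~\cite{GNPW24}\\
\quad Weak & \PSPACE-c & \NP-c\\
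\quad Strong & \PSPACE-c & $\SigTwo$-c\\
\midrule
\emph{Reward machines}\\
\quad Weak (Thm.~\ref{thm:weak}) & \PSPACE-c & \NP-c\\
\quad Strong, memory bound given in unary (Prop.~\ref{prop:check}) & in \PSPACE & in $\SigTwo$\\
\quad Strong, one player (Thm.~\ref{thm:one}) & \PSPACE-c & in \textsf{P}\\
\quad Strong, two or more players (Thm.~\ref{thm:two}) & r.e.-c & r.e.-c\\
\quad Strong, turn-based, ten players (Thm.~\ref{thm:ten}) & r.e.-c & r.e.-c\\
\bottomrule
\end{tabular}
\caption{Complexity of implementation. Here ``r.e.-c'' means complete for the recursively enumerable sets.}
\label{tab:results}
\end{table}

The two problems differ for the following reason. To create an equilibrium, the principal only has to pay along one path. To destroy an equilibrium, she has to promise some player a better alternative, and keeping that promise may create a new bad equilibrium. Destroying this one takes a further promise, and so on. We make such a chain of promises simulate a counter machine, so that it ends exactly when the machine halts.

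\paragraph{Structure of the paper.}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the model and proves two basic lemmas.
\item Section~\ref{sec:rm} defines reward machines and the implementation problems.
\item Section~\ref{sec:weak} solves weak implementation.
\item Sections~\ref{sec:strong} and~\ref{sec:undec} treat the decidable and undecidable cases of strong implementation.
\item Section~\ref{sec:conc} discusses related work and what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Specifications.}
We use standard \LTL. A \GR{} formula~\cite{BJPPS12} has the form $\bigwedge_l \GF\psi_l\to\bigwedge_r\GF\psi'_r$, where the $\psi_l$ and $\psi'_r$ are propositional.

\medskip\noindent\textbf{Games.}
A game $\Game$ has players $1,\dots,n$, a finite set $\St$ of states labelled by atomic propositions, and an initial state $s_0$. At each state every player has a finite non-empty set of actions. An explicit table $\tr$ maps a state and an action profile to the next state. Player $i$ has weights $w_i:\St\to\mathbb Z$, written in binary. The game is \emph{turn-based} if at each state at most one player, its \emph{owner}, has a choice, and distinct choices lead to distinct states.

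A \emph{path} is a sequence $\pi=(s_0,\act^0)(s_1,\act^1)\cdots$ with $s_{k+1}=\tr(s_k,\act^k)$. A \emph{lasso} is an ultimately periodic path. The payoff of player $i$ is $\pay_i(\pi)=\liminf_{m}\frac1m\sum_{k<m}w_i(s_k)$.

\medskip\noindent\textbf{Nash equilibrium.}
As in~\cite{GNPW24}, strategies are deterministic finite-state machines that observe the action profiles. The outcome of a strategy profile is therefore a lasso. A profile is a Nash equilibrium if no player can raise her payoff by changing only her own strategy. We call its outcome an \emph{equilibrium outcome}.

\medskip\noindent\textbf{Punishment values.}
Let $\pun_i(s)$ be the value, from $s$, of the zero-sum mean-payoff game in which at every step the opponents of $i$ choose their actions and then $i$ chooses hers. Both sides have optimal positional strategies, and the values are rationals that can be guessed and certified in polynomial time~\cite{EM79,ZP96}. They satisfy
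\begin{equation}\label{eq:bellman}
\pun_i(s)=\min_{\act_{-i}}\max_{\act_i}\ \pun_i(\tr(s,\act)).
\end{equation}
A \emph{deviation} of $i$ from $\pi$ is a state $\tr(s_k,(\act^k_{-i},\act'_i))$ with $\act'_i\neq\act^k_i$. Its \emph{value} is $\pun_i$ of that state. The following characterisation is from~\cite{UW11,GNPW24}.

\begin{lemma}\label{lem:ne}
A lasso $\pi$ is an equilibrium outcome if and only if, for every $i$, all deviations of $i$ from $\pi$ have value at most $\pay_i(\pi)$. In that case $\pun_i(s_k)\le\pay_i(\pi)$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
Against fixed finite-state opponents, player $i$ faces a one-player game on a finite graph. So from any state $s$ she can obtain at least $\pun_i(s)$ with finite memory. This gives necessity and the last claim. For sufficiency, the players follow $\pi$ and answer the first unilateral deviation with an optimal positional punishment.
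\end{proof}

With two players the lemma also holds for strategies that observe only states, as in~\cite{NP24}. A deviation that changes the state can only be due to the other player, and any other deviation has no effect.

\medskip\noindent\textbf{Finding lassos.}
Since outcomes are lassos, we need algorithms that look for lassos rather than arbitrary paths. Part~(a) below is a standard small-solution argument, and part~(b) follows Kosaraju and Sullivan~\cite{KS88}.

\begin{lemma}\label{lem:lasso}
Consider a directed multigraph with an initial vertex, labelled vertices and edge weights in $\mathbb Z^n$, and a formula $\varphi$. Deciding whether some lasso satisfies $\varphi$ and has a cycle of total weight $\geq 0$ in every coordinate is
\textup{(a)} in \PSPACE{} for \LTL, and \textup{(b)} in \textup{\textsf{P}} for \GR{} formulae and their negations.
\end{lemma}

\begin{proof}
(a) Take the product with a B\"uchi automaton for $\varphi$~\cite{VW94}. Its number $V$ of vertices is at most exponential, and it can be explored in polynomial space. We seek a closed walk $C$ through a reachable accepting vertex with $w(C)\ge0$.

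Suppose that $C$ exists. Let $\rho$ be a closed walk of length at most $V^2$ that uses only edges of $C$ and visits all vertices of $C$. The edge multiset $V^2\cdot C-\rho$ is a non-negative circulation, hence a sum of simple cycles. So the system
\[
w(\rho)+\textstyle\sum_\gamma x_\gamma\, w(\gamma)\ge0,\qquad x\ge0,
\]
is feasible, where $\gamma$ ranges over the simple cycles on the vertices of $C$. It has $n$ rows. Let $W\geq1$ bound the absolute edge weights. By Cramer's rule, a basic solution has at most $n$ non-zero entries, whose numerators and common denominator $D$ are at most $n!(V^2W)^n$. Traverse $\rho$ exactly $D$ times and insert $Dx_\gamma$ copies of each $\gamma$. This gives a witness of exponential length, which can be guessed edge by edge in polynomial space. Savitch's theorem applies.

(b) On lassos, $\varphi$ is a disjunction of polynomially many conditions of the form ``the cycle stays in $S$ and meets each of $F_1,\dots,F_m$''. For one such condition, keep the reachable vertices that lie in $S$, and repeat the following until nothing changes. Delete the edges between different strongly connected components. Also delete each edge $e$ whose component has no non-negative circulation $x$ with $x_e\ge1$ and $\sum_f x_fw(f)\ge0$. This test is a linear program.

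No edge of a witnessing cycle is ever deleted. At the end, consider a component that still has an edge. The sum of the solutions for its edges, scaled to integers, is a circulation with full support. It therefore gives a closed walk of non-negative weight through all vertices of the component. So a witness exists if and only if such a component meets every $F_j$.
\end{proof}

By shifting and scaling the weights, the lemma also handles arbitrary rational lower bounds on the mean weights.

\section{From Reward Schemes to Reward Machines}\label{sec:rm}

\begin{definition}[\cite{NP24}]
A \emph{reward machine} is a tuple $\RM=(Q,q_0,\delta,\tau)$, where $Q$ is finite, $q_0\in Q$, $\delta:Q\times\St\to Q$ and $\tau:Q\times\St\to\mathbb N^n$. It is \emph{admissible} for a budget $\beta\in\mathbb N$ if $\sum_i\tau_i(q,s)\le\beta$ for all $q$ and $s$. The game $\Game\dagger\RM$ has states $(s,q)$ and initial state $(s_0,q_0)$. The state $(s,q)$ has the label and actions of $s$, has weights $w_i(s)+\tau_i(q,s)$, and moves under $\act$ to $(\tr(s,\act),\delta(q,s))$.
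\end{definition}

The budget bounds the payment per step, whereas in~\cite{GNPW24} it bounds the sum of the rewards over all states. Every scheme admissible there is an admissible one-state machine here.

\begin{definition}
Let $\Game$, $\varphi$ and $\beta$ (in binary) be given. \weak{} asks whether there is an admissible $\RM$ such that some equilibrium outcome of $\Game\dagger\RM$ satisfies $\varphi$. \strong{} asks whether there is an admissible $\RM$ such that $\Game\dagger\RM$ has an equilibrium and all its equilibrium outcomes satisfy $\varphi$.
\end{definition}

A \emph{history} $h$ is a finite sequence of states of $\Game$ that can be played from $s_0$. It determines a state of $\Game\dagger\RM$, and we write $P_i(h)$ for the punishment value of $i$ at that state. Since $\RM$ is finite, $P_i$ takes finitely many values.

Rewards are integers, but a machine can pay at any rational \emph{rates} $r_i\ge0$ with $\sum_i r_i\le\beta$. It does so by following a periodic pattern in which each step pays either nothing or $\beta$ to a single player.

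\begin{remark}\label{rem:actions}
One can also let $\delta$ read the action profile. All results below, except Theorem~\ref{thm:two} and Corollary~\ref{cor:improve}, hold for this variant with the same proofs. In turn-based games the two variants have the same power.
\end{remark}

\section{Weak Implementation}\label{sec:weak}

We first eliminate the machine from the problem. For a lasso $\pi$ of $\Game$, let $z_i(\pi)$ be the largest value in $\Game$ of a deviation of $i$ from $\pi$, or $-\infty$ if there is none.

\begin{proposition}\label{prop:weak}
$(\Game,\varphi,\beta)$ is a positive instance of \weak{} if and only if some lasso $\pi$ of $\Game$ satisfies $\varphi$ and
\[
\sum_{i}\max\{0,\ z_i(\pi)-\pay_i(\pi)\}\le\beta .
\]
\end{proposition}

\begin{proof}
Suppose that $\pi$ is the projection of an equilibrium outcome of $\Game\dagger\RM$, along which player $i$ receives mean reward $r_i$. Rewards are non-negative, so they cannot lower a punishment value. Lemma~\ref{lem:ne} then gives $\pay_i(\pi)+r_i\ge z_i(\pi)$. Admissibility gives $\sum_i r_i\le\beta$.

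Conversely, let $r_i$ be the $i$th summand. The machine pays at the rates $r_i$ as long as the sequence of states agrees with $\pi$, and pays nothing afterwards. The players follow $\pi$ and punish the first deviator optimally in $\Game$. If a deviator leaves the sequence of states unchanged, her payoff is unchanged. Otherwise she is eventually unpaid, and receives at most $z_i(\pi)\le\pay_i(\pi)+r_i$.
\end{proof}

\begin{theorem}\label{thm:weak}
\weak{} with reward machines is \PSPACE-complete for \LTL{} and \NP-complete for \GR.
\end{theorem}

\begin{proof}
Guess and certify the punishment values of $\Game$. For each $i$, guess $z_i$ among her punishment values and $-\infty$. Keep the transitions $(s,\act)$ at which, for every $i$, all deviations of $i$ have value at most $z_i$. Replace each such transition by $n+1$ parallel edges of weights $w(s)-z+v$, where $v$ is $0$ or $\beta$ times a unit vector. Drop the coordinates with $z_i=-\infty$, and clear denominators.

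By repeating a cycle often enough, the choice among the parallel edges can realise any rational rates of sum at most $\beta$. So the condition of Proposition~\ref{prop:weak} holds if and only if, for some guess, this graph has a lasso that satisfies $\varphi$ and has a cycle of non-negative weight. Lemma~\ref{lem:lasso} gives the upper bounds.

The lower bounds in~\cite[Section~4]{GNPW24} are proved with $\beta=0$, where a machine has no effect. They therefore carry over.
\end{proof}

\begin{remark}
If any budget suffices, then $n$ times the difference between the largest and smallest weights suffices. Binary search thus finds the least budget in polynomial space for \LTL{} and in $\mathsf{FP}^{\NP}$ for \GR. For a fixed number of players there are polynomially many vectors $z$, so the \GR{} problem is polynomial once the punishment values are known. Recent preprints compute such values in polynomial time; see~\cite{Com26}.
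\end{remark}

\section{Strong Implementation: Decidable Cases}\label{sec:strong}

\begin{proposition}\label{prop:check}
\strong{} is recursively enumerable. If a bound on $|Q|$ is given in unary, it is in \PSPACE{} for \LTL{} and in $\SigTwo$ for \GR.
\end{proposition}

\begin{proof}
Given $\RM$, run the algorithm of Theorem~\ref{thm:weak} on $\Game\dagger\RM$ with budget $0$, once for $\top$ and once for $\neg\varphi$. The machine is a solution if and only if the answers are yes and no, respectively. Lemma~\ref{lem:lasso}(b) covers negated \GR{} formulae, so in that case these are two \NP{} queries. Now enumerate or guess $\RM$.
\end{proof}

With one player, no bound on the memory is needed.

\begin{theorem}\label{thm:one}
For one-player games, \strong{} is \PSPACE-complete for \LTL{} and in \textup{\textsf{P}} for \GR.
\end{theorem}

\begin{proof}
Call a lasso \emph{good} if it satisfies $\varphi$, and \emph{bad} otherwise. With one player, the equilibrium outcomes are the optimal lassos, and there always is one. We claim that the instance is positive if and only if there is a good lasso $\pi$ such that, in $\Game$,
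\[
\pay_1(\pi)+\beta>\pay_1(\pi')\quad\text{for every bad lasso }\pi'.
\]
If $\RM$ is a solution, take for $\pi$ an optimal lasso of $\Game\dagger\RM$. It is strictly better there than every bad lasso, and rewards change a payoff by between $0$ and $\beta$. Conversely, given $\pi$, pay $\beta$ per step as long as the play follows $\pi$. Then no bad lasso is optimal.

Lemma~\ref{lem:lasso} detects the trivial cases in which there is no good or no bad lasso. Otherwise, let $g$ and $b$ be the suprema of the payoffs of good and of bad lassos. By the claim, the instance is positive if and only if $g+\beta>b$, or $g+\beta=b$ with $g$ attained and $b$ not attained.

Each supremum is the mean of a simple cycle. Indeed, inside a strongly connected component that contains an accepting cycle, a best simple cycle can be repeated arbitrarily often between two traversals of the accepting one. For \LTL{} we apply this in the product with a B\"uchi automaton, and for \GR{} in the subgraphs $S$ of Lemma~\ref{lem:lasso}(b). So $g$ and $b$ have denominators at most the number $V$ of vertices of the relevant graph. Binary search with Lemma~\ref{lem:lasso}, to precision below $1/(2V^2)$, determines both. Two more calls decide whether they are attained.

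For hardness, take all weights and $\beta$ to be $0$. The problem is then \LTL{} model checking, which is \PSPACE-hard~\cite{SC85}.
\end{proof}

\section{Strong Implementation: Undecidability}\label{sec:undec}

Throughout this section, $\beta=1$ and $\varphi=\GF\neg\bad$, which is a \GR{} formula.

\begin{theorem}\label{thm:ten}
\strong{} is r.e.-complete for turn-based games with ten players and weights in $[-24,0]$.
\end{theorem}

\begin{theorem}\label{thm:two}
\strong{} is r.e.-complete for concurrent games with two players, at most $11$ actions per player at each state, and weights of absolute value at most $10^{10}$.
\end{theorem}

Adding players who have a single action extends both theorems to any larger number of players. Membership is Proposition~\ref{prop:check}. We prove Theorem~\ref{thm:ten} first, since the two-player construction builds on it.

\subsection{Counter programs and gadgets}

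We reduce from the halting problem for deterministic two-counter machines started with both counters at zero~\cite{Min67}. Record the counters as $d=(c_1,-c_1,c_2,-c_2)$. View the program as a finite graph of \emph{locations}, in which only the halting location has no outgoing edge. An edge $e$ has an \emph{update} $\Delta(e)\in\{-1,0,1\}^4$ and a \emph{guard} $g(e)\in\{1,2,3,4\}$. It is \emph{enabled} at $d$ if coordinate $g(e)$ of $d+\Delta(e)$ is non-negative.

An increment or a decrement of $c_j$ is guarded by the coordinate $c_j$. The branch taken when $c_j=0$ has update $0$ and is guarded by the coordinate $-c_j$. Thus exactly one edge is enabled in every reachable non-halting configuration, and these edges form \emph{the run}. We may assume that the initial location has a single outgoing edge, with update $0$.

Our games consist of a \emph{main line}, where all weights are $0$, and of \emph{gadgets}, from which the play never returns. A \emph{sink} is a gadget with a single state. Only the gadgets described as bad carry the label $\bad$. A \emph{bad equilibrium} is an equilibrium outcome that stays forever in a bad gadget. An \emph{exit} $(i,\Gamma)$ is a state of the main line whose owner $i$ either enters a copy of the gadget $\Gamma$ or \emph{moves on} to the next state. Values always refer to $\Game\dagger\RM$.

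A high value for a player has two effects. It is a \emph{resource} for the principal, since the player will reject every later outcome that pays less. If the value is attained by moving on, it is also an \emph{obligation}, which must be met wherever the opponents take the play. We use obligations to build a clock that the principal must advance. We use resources to build four registers that she can advance only by prescribed factors. The ratio of a register to the clock encodes a coordinate of $d$.

Let $\theta=m/m'$ be a positive fraction in lowest terms. The bad gadget $\Mix(i,j,\theta)$ has two states. Both are owned by $i$, who may move from either to either. The weights of $(i,j)$ are $(-1,0)$ in the first state, which is the entry, and $(-1-3m',-3m)$ in the second. All other players have weight $0$.

\begin{lemma}\label{lem:mix}
Let the history $h$ end by entering $\Mix(i,j,\theta)$.
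\begin{enumerate}
\item[\textup{(a)}] For every admissible machine, $a:=-P_i(h)\ge0$ and $P_j(h)\le-2$. Moreover, some lasso extending $h$ pays $-a$ to $i$, at least $-\theta a$ to $j$ and at least $0$ to the others, and has no profitable deviation inside the gadget.
\item[\textup{(b)}] For rational $0<a<1$, a machine can \emph{offer $a$} after $h$, with the following effect. We have $P_i(h)=-a$, and every equilibrium outcome extending $h$ pays $-a$ to $i$ and $-\theta a$ to $j$.
\end{enumerate}
If nothing is paid in the gadget, every extension of $h$ pays at most $-1$ to $i$.
\end{lemma}

\begin{proof}
If the second state has frequency $\mu$, the mean weights of $(i,j)$ are $(-1-3m'\mu,-3m\mu)$. Rewards add between $0$ and $1$ to each. Hence $a\ge0$, and staying in the second state holds $j$ to at most $-2$. Take a lasso that is optimal for $i$. It satisfies $-a\le-3m'\mu$, so $-3m\mu\ge-\theta a$. Only $i$ can deviate inside the gadget, and she cannot gain.

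For (b), fix a periodic continuation with $\mu=a/(3m')$. Pay $1$ per step to $i$ as long as the play follows it, and pay nothing else. Every other continuation gives $i$ at most $-1<-a$.
\end{proof}

\subsection{Turn-based games}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
There are two \emph{clock players} $1,2$ and eight \emph{register players}, who form pairs $p_k,p'_k$ for $1\le k\le4$. We use the following sinks.
\begin{itemize}
\item $B$ is bad. It has weight $-1$ for player $1$ and $0$ for the others.
\item $I_j$, for a register player $j$, has weight $-2$ for $j$ and $0$ for the others.
\item $K_i$, for $i\in\{1,2\}$, has weight $-1$ for $i$ and $-3$ for the others.
\end{itemize}
The main line starts with the exit $(1,B)$, then has the eight exits $(j,I_j)$, and then reaches the initial location. A non-halting location is a state at which player $1$ chooses an outgoing edge $e$. The edge consists of the following exits, after which its target location is reached.
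\begin{enumerate}
\item \emph{Updates}: for $k=1,\dots,4$, with $\theta=4\cdot2^{\Delta_k(e)}$, the exit $(p_k,\Mix(p_k,p'_k,\theta))$ and then the exit $(p'_k,\Mix(p'_k,p_k,\theta))$.
\item \emph{Test}: $(p'_g,\Mix(1,p'_g,\frac14))$, where $g=g(e)$.
\item \emph{Ticks}: $(2,\Mix(1,2,\frac14))$ and then $(1,\Mix(2,1,\frac14))$.
\end{enumerate}
The halting location is a cycle of the two exits $(2,K_1)$ and $(1,K_2)$. Finally, we insert an exit $(2,K_1)$ directly after every exit owned by a register player. We call the traversal of the $t$th edge \emph{round $t$}, and write $d(t)$ for the sum of the first $t$ updates.

For every machine, $\Game\dagger\RM$ has an equilibrium. Indeed, if every player uses an optimal positional strategy of her own zero-sum game, the outcome satisfies Lemma~\ref{lem:ne}. So it suffices to prove that some admissible machine has no bad equilibrium if and only if the run halts.

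\medskip\noindent\textbf{If some machine has no bad equilibrium, the run halts.}
We start with some bounds. Apart from $B$, every gadget that a clock player can enter has value at most $-2$ for her. Also, the other clock player always gets a later chance to enter a gadget in which her value is at most $0$. Hence $P_1,P_2\le0$ on the main line. A register player who moves on has value at most $-2$, because $K_1$ can be entered next. The test gadget also has value at most $-2$ for the player who can enter it. In particular, all deviations on the main line have value at most $0$. So, by Lemmas~\ref{lem:ne} and~\ref{lem:mix}(a), only the two players named in a $\Mix$ gadget can prevent its lasso from being a bad equilibrium.

Let $h_0$ be the history obtained by moving on at $(1,B)$. Entering $B$ is not an equilibrium outcome. So $P_1(h_0)$ exceeds the value of $B$ for player $1$, which is at least $-1$. Follow the main line from $h_0$, choosing at each location an edge that maximises $P_1$. We call this the \emph{greedy path}. By~\eqref{eq:bellman} and the bounds above, $P_1$ and $\max\{-2,P_2\}$ are non-decreasing along it. Applying~\eqref{eq:bellman} again, at every history $h$ of the greedy path:
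\begin{equation}\label{eq:dev}
\begin{gathered}
\text{the deviations of player $1$ up to and including $h$ have value at most $P_1(h)$,}\\
\text{and those of player $2$ have value at most $\max\{-2,P_2(h)\}$.}
\end{gathered}
\end{equation}
Let $-a_t$ be the value of $P_1$ at the location reached after $t$ rounds. Then $0\le a_t\le a_0<1$.

\emph{The clock.} Let $h$ be the history at the first tick of round $t$, and let $-a$ be the value of its gadget for player $1$. Since player $2$ owns this exit, $-a\ge P_1(h)\ge-a_{t-1}$. By~\eqref{eq:dev}, player $1$ has no profitable deviation from the lasso of Lemma~\ref{lem:mix}(a). So player $2$ must have one, and $\max\{-2,P_2(h)\}>-a/4$. Thus $b:=-P_2(h)<a_{t-1}/4$. The same argument at the second tick, with the players exchanged, shows that $P_1>-b/4$ there. Hence
\begin{equation}\label{eq:clock}
0\le a_t<a_{t-1}/16 .
\end{equation}

\emph{The registers.} We claim that, after the updates of round $t$, all deviations so far of $p_k$ and $p'_k$ have value at most $-\eta_k(t)$, where
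\[
\eta_k(t)=16^{-t}\,4^{-d_k(t)} .
\]
Before round $1$ the bound $-1$ holds, because of the weights of the sinks $I_j$. Suppose that a bound $-\eta$ with $\eta\le1$ holds before an update of this pair with parameter $\theta$. Let $-a$ be the value of its gadget for the owner. If $a<\eta/\theta$, the lasso of Lemma~\ref{lem:mix}(a) pays more than $-\eta$ to both members of the pair, so it is a bad equilibrium. Hence $a\geq\eta/\theta$, and the bound $-\eta/\theta$ holds afterwards. The two updates of a round divide $\eta$ by $\theta^2=16\cdot4^{\Delta_k(e)}$, which proves the claim.

\emph{The test.} In round $t$, the test gadget has value at least $-a_{t-1}$ for player $1$. As for the tick, he has no profitable deviation from its lasso. That lasso pays at least $-a_{t-1}/4$ to $p'_g$, who must have a profitable deviation. With~\eqref{eq:clock} we get
\[
16^{-t}4^{-d_g(t)}=\eta_g(t)<a_{t-1}/4<4\cdot16^{-t},
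\]
and so $d_g(t)\ge0$.

Thus every edge of the greedy path is enabled, and the path follows the run. If the run were infinite, \eqref{eq:clock} would give infinitely many distinct values of $P_1$. This is impossible for a finite machine.

\medskip\noindent\textbf{If the run halts, some machine has no bad equilibrium.}
Call a history \emph{honest} if all edges chosen in it are those of the run. Round $1$ is always honest. Put $\xi_r=2-\frac1{r+1}$, so that $1=\xi_0<\xi_1<\dots<2$. Now define
\[
a_t=16^{-t}/\xi_{2t+1}\quad(t\ge0),\qquad b_t=4\cdot16^{-t}/\xi_{2t}\quad(t\ge1).
\]
Then $a_0<1$, $b_t<a_{t-1}/4$ and $a_t<b_t/4$. The machine makes the following payments and no others.
\begin{itemize}
\item It pays $1$ per step to $j$ in $I_j$, and to $i$ in $K_i$.
\item Let $\theta_1,\theta_2,\dots$ be the parameters of the successive updates of pair $k$ along the run. In the $r$th of these gadgets, if entered honestly, it offers $\xi_r/(\theta_1\cdots\theta_r)$. This is less than $1$ because $\theta_1\ge2$.
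\item In an honest round $t$, it offers $a_{t-1}$ in the test and the first tick, and $b_t$ in the second tick.
\item If a wrong edge is chosen after $t$ honest rounds, it offers $b_t$ in every later second tick.
\end{itemize}
Since the run is finite, so is the machine.

Suppose that player $1$ always moves on and chooses the edges of the run. Then he can secure $0$, or the value offered to him in the gadget that another player enters. The same holds for player $2$ if she always moves on. The numbers $a_t$ and $b_t$ decrease, so
\begin{equation}\label{eq:lower}
\begin{gathered}
P_1(h_0)\ge-a_0,\qquad P_1\ge-a_t\ \text{ at the second tick of honest round } t,\\
P_2\ge-b_t\ \text{ at the first tick of honest round } t.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:ne}, an equilibrium outcome pays each player at least her value at each of its histories and deviations. We use this and Lemma~\ref{lem:mix}(b) to exclude every bad gadget.
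\begin{itemize}
\item In $B$, player $1$ gets $-1<-a_0$.
\item In the $r$th honest update of a pair, the owner's partner gets $-\xi_r/(\theta_1\cdots\theta_{r-1})$. Her own previous gadget, which is her sink $I_j$ if $r=1$, had the larger value $-\xi_{r-1}/(\theta_1\cdots\theta_{r-1})$.
\item In the test of honest round $t$, player $p'_g$ gets $-a_{t-1}/4<-2\cdot16^{-t}$. Her last update had value $-\xi_{2t}16^{-t}4^{-d_g(t)}>-2\cdot16^{-t}$, since $d_g(t)\ge0$.
\item In the first tick of honest round $t$, player $2$ gets $-a_{t-1}/4<-b_t$.
\item In a second tick with offer $b_t$, honest or not, player $1$ gets $-b_t/4<-a_t$.
\item Every other $\Mix$ gadget is unpaid and comes after round $1$. Its owner gets at most $-1$, but every player had a value above $-1$ in round $1$.
\end{itemize}
So there is no bad equilibrium.
\end{proof}

\subsection{Two players}

With two players, one value per player seems to leave no room for the registers. However, the machine sees states and not actions. We let the players pass along the same sequence of states through six \emph{channels}, which offer different deviations. Channels $1$ to $4$ hold the registers, and channels $0$ and $5$ hold the clock. Channel $k$ works with payoffs near the point
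\[
C_k=(x_k,y_k)=\bigl(18kL,\ 18(5-k)L\bigr),\qquad L=10^8 .
\]
Pairs denote weights or payoffs of players $1$ and $2$, and are compared coordinatewise.

\medskip\noindent\textbf{Forks.}
A \emph{fork} is a state given by a list of \emph{options} $o=(v,D^1,D^2)$. Here $v$ is a state and $D^1,D^2$ are gadgets, either of which may be absent. We write just $v$ if both are absent. Each player has an action $o$ for every option, and player $i$ has a further action $\bar o$ if $D^i$ is present. The profiles $(o,o)$, $(\bar o,o)$ and $(o,\bar o)$ lead to $v$, $D^1$ and $D^2$, respectively. All other profiles lead to a sink $\bot$ with weights $(-2L,-2L)$.

All other states will have weights at least $-L$, and a player avoids $\bot$ by answering $o$ or $\bar o$ with $o$. So no equilibrium outcome reaches $\bot$, and deviations to $\bot$ can be ignored. The remaining deviations of player $i$ lead from $(o,o)$ to $D^i$, and from the profile entering $D^i$ to $v$. By~\eqref{eq:bellman}, if $D^i$ is absent from an option, then $P_i$ at the fork is at most $P_i$ at $v$.

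\medskip\noindent\textbf{Segments.}
For $1\le k\le5$, the bad gadget $\Seg_k$ has two states: the entry $U$, with weights $(-1,\,y_k+9L)$, and $U'$, with weights $(20kL,\,y_k-L)$. Each is a fork with the options $U$ and $U'$. The gadget $\Seg_0$ is $\Seg_5$ with the players exchanged. Segments compare the clock with the contents of a channel.

\begin{lemma}\label{lem:seg}
Let $h$ end by entering $\Seg_k$, where $1\le k\le 5$. Let $a\in[0,1]$ and $\alpha,\alpha'\in[0,2]$, and put $E=10\alpha+(20k+a/L)\alpha'$.
\begin{enumerate}
\item[\textup{(a)}] For every admissible machine, $P_1(h)\le0$ and $P_2(h)\le y_k-L+1$. If $P_1(h)\ge-a$ and $E>a$, then some lasso extending $h$ inside the gadget has payoffs at least $C_k-(\alpha,\alpha')$.
\item[\textup{(b)}] For rational $a$, a machine can \emph{offer $a$} after $h$, with the following effect. We have $P_1(h)\ge-a$. If $E<a$, no lasso extending $h$ inside the gadget has payoffs at least $C_k-(\alpha,\alpha')$. Paying nothing is the offer $a=1$.
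\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the line segment from $(-a,\,y_k+9L)$ to $(20kL,\,y_k-L)$. The affine function
\[
\Phi(x,y)=10(x-x_k)+(20k+a/L)(y-y_k)+a
\]
vanishes at both endpoints, is increasing in both coordinates, and equals $a-E$ at $C_k-(\alpha,\alpha')$.

(a) The bounds on the values hold because the opponent can insist on $U$, respectively on $U'$. Consider the states of $\Game\dagger\RM$ reachable from $h$ without entering $\bot$, and take a bottom strongly connected component among them. Choosing $U$ forever from a state of this component leads to a cycle in it. Player $2$ can force the play into that cycle or into $\bot$, so its mean for player $1$ is at least $P_1(h)\ge-a$. Its mean weights therefore dominate the first endpoint of $\Sigma$. Choosing $U'$ forever gives a cycle in the component whose mean weights dominate the second endpoint.

Closed walks in the component approximate every convex combination of these two means. Since $E>a$, the point $C_k-(\alpha,\alpha')$ lies strictly below the line $\Phi=0$. Its first coordinate lies strictly between those of the endpoints. So some point of $\Sigma$ exceeds it strictly in both coordinates, and a good enough approximation gives the lasso.

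(b) Pay player $1$ only in $U$, following a periodic pattern that advances with each visit to $U$ and has mean $1-a$. Then $P_1(h)\ge-a$, and the payoffs of every lasso inside the gadget lie on $\Sigma$. If $E<a$, then $\Phi>0$ at every point that dominates $C_k-(\alpha,\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $1\le k\le4$, let $\Mix^1_k(\theta)$ and $\Mix^2_k(\theta)$ be $\Mix(1,2,\theta)$ and $\Mix(2,1,\theta)$ with $C_k$ added to the weights of both states. Lemma~\ref{lem:mix} applies with payoffs shifted by $C_k$. We keep the sinks $B$, $K_1$ and $K_2$, restricted to players $1$ and $2$. We add the following sinks, none of them bad:
\[
Z:(0,0),\quad I^1_k:C_k-(2,0),\quad I^2_k:C_k-(0,2),\quad H^1:C_5-(1,0),\quad H^2:C_0-(0,1).
\]
An \emph{update fork} with next state $v$ has six options, which are the channels:
\[
0:\ (v,-,H^2),\qquad k:\ (v,D^1_k,D^2_k)\ \ (1\le k\le4),\qquad 5:\ (v,H^1,-).
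\]
The main line starts with a fork whose options are $Z$ and the next state. Then come the exit $(1,B)$, an update fork with $D^i_k=I^i_k$, which we count as round $0$, and the initial location. Locations, including the halting cycle, are as before. An edge $e$ consists of:
\begin{enumerate}
\item an update fork with $D^i_k=\Mix^i_k(10^{4+3\Delta_k(e)})$;
\item the test, a fork whose options are $\Seg_{g(e)}$ and the next state;
\item the ticks $(2,\Seg_5)$ and then $(1,\Seg_0)$.
\end{enumerate}
Going to $Z$ at once is an equilibrium outcome for every machine. So again it suffices to prove that some admissible machine has no bad equilibrium if and only if the run halts.

\medskip\noindent\textbf{If some machine has no bad equilibrium, the run halts.}
At every fork, each player $i$ has an option that moves on and lacks $D^i$. At her exits other than $(1,B)$, the gadget has value at most $-2$ for her, by Lemma~\ref{lem:seg}(a) in the case of the ticks. So the first steps of the previous proof apply unchanged. We have $P_1,P_2\le0$ on the main line and $P_1(h_0)>-1$. Along the greedy path, $P_1$ and $\max\{-2,P_2\}$ are non-decreasing. The bound~\eqref{eq:dev} holds for all deviations except those into the gadgets of update forks. Define $a_t$ as before.

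The greedy path is a sequence of states. We say that it is played \emph{in channel $k$} if option $k$ is used at every update fork. The machine, and hence every value, is unaffected by this choice.

\emph{The registers.} Put $\eta_k(t)=10^{-4t-3d_k(t)}$, which decreases with $t$. We claim that in round $t$ the gadget $D^1_k$ has value at most $x_k-\eta_k(t)$ for player $1$, and $D^2_k$ has value at most $y_k-\eta_k(t)$ for player $2$. This is clear for $t=0$. Suppose that it first fails in round $t$, say because $D^1_k$ has value $x_k-a$ with $a<\eta_k(t)=\eta_k(t-1)/\theta$, where $\theta$ is the parameter of that gadget. Play in channel $k$, enter $D_k^1$, and follow the lasso of Lemma~\ref{lem:mix}(a). Its payoffs are at least $C_k-(\eta_k(t-1),\eta_k(t-1))$. This point also bounds the values of all deviations on the main line. So the lasso is a bad equilibrium, a contradiction. The case of $D^2_k$ is symmetric.

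\emph{The clock.} Let $h$ be the history at the first tick of round $t$, and put $b=\min\{2,-P_2(h)\}$. In channel $5$, the deviations so far have values at most $(x_5,-b)=C_5-(0,b)$. The gadget $\Seg_5$ has value at least $P_1(h)\ge-a_{t-1}$ for player $1$, and all deviations inside it lead to $\bot$. If $100b>a_{t-1}$, Lemma~\ref{lem:seg}(a) gives a bad equilibrium. So $-P_2(h)=b\le a_{t-1}/100$. The symmetric argument at the second tick, in channel $0$, shows that $-P_1\le b/100$ there. Hence $a_t\le10^{-4}a_{t-1}$.

\emph{The test.} Let $g$ be the guard in round $t$. In channel $g$, the deviations so far have values at most $C_g-(\eta_g(t),\eta_g(t))$. The gadget $\Seg_g$ has value at least $-a_{t-1}$ for player $1$. Since there is no bad equilibrium, Lemma~\ref{lem:seg}(a) gives
\[
30\cdot10^{-4t-3d_g(t)}\le(10+20g)\,\eta_g(t)\le a_{t-1}\le10^{-4(t-1)} .
\]
Therefore $d_g(t)\ge0$ and $a_{t-1}>0$.

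So the greedy path follows the run. If the run were infinite, the $a_t$ would be positive and strictly decreasing, which is impossible for a finite machine.

\medskip\noindent\textbf{If the run halts, some machine has no bad equilibrium.}
Let $\eta_k(t)$ be as above, computed along the run, and put
\[
\varepsilon_k(t)=\xi_t\,\eta_k(t),\qquad \gamma_r=\frac1{3\cdot100^r-1},\qquad a_t=\gamma_{2t},\qquad b_t=\gamma_{2t-1}.
\]
Then $\varepsilon_k(0)=1$, and $\varepsilon_k(t)<1$ for $t\geq1$. Since $1/\gamma_{r+1}-100/\gamma_r=99>1/L$, we also have
\begin{equation}\label{eq:gamma}
(100+\gamma_r/L)\,\gamma_{r+1}<\gamma_r .
\end{equation}
The machine pays $1$ per step to player $i$ in $I^i_k$, $H^i$ and $K_i$. In an honest round $t$, it offers $\varepsilon_k(t)$ in $D^1_k$ and $D^2_k$, offers $a_{t-1}$ in the test and in $\Seg_5$, and offers $b_t$ in $\Seg_0$. If a wrong edge is chosen after $t$ honest rounds, it offers $b_t$ in every later $\Seg_0$. It pays nothing else, and it is finite.

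The bounds~\eqref{eq:lower} hold again. Player $i$ behaves as before, and at forks answers $o$ or $\bar o$ with $o$. Every gadget that can then be entered either gives her at least $0$, or is a segment in which she has an offer. In particular, $B$ is not an equilibrium outcome.

Suppose that an equilibrium outcome $\pi$ stays in a gadget of index $k$, that is, in $\Mix^i_k$ or $\Seg_k$. From the weights of these gadgets, its payoffs $(x,y)$ satisfy $x<x_j-1$ for all $j>k$, and $y<y_j-1$ for all $j<k$. In a channel $j>k$, player $1$ has a deviation of value at least $x_j-1$. In a channel $j<k$, player $2$ has a deviation of value at least $y_j-1$. So $\pi$ uses channel $k$ whenever it moves on at an update fork. Consequently, if it moves on at the update fork of an honest round $t\ge0$, then
\[
(x,y)\ge C_k-(\varepsilon_k(t),\varepsilon_k(t))\ \text{ if }1\le k\le4,\qquad x\ge x_5\ \text{ if }k=5,\qquad y\ge y_0\ \text{ if }k=0 .
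\]
We now reach a contradiction in each case.
\begin{itemize}
\item The gadget is $\Mix^i_k(\theta)$ in honest round $t$. By Lemma~\ref{lem:mix}(b), the other player falls short of her coordinate of $C_k$ by $\theta\varepsilon_k(t)=\xi_t\eta_k(t-1)$. This exceeds $\varepsilon_k(t-1)$.
\item The gadget is the test of honest round $t$. Here $d_k(t)\ge0$. With $\alpha=\alpha'=\varepsilon_k(t)$ we get
\[
E\le91\,\varepsilon_k(t)<182\cdot10^{-4t}<\tfrac13\,10^{-4(t-1)}<a_{t-1},
\]
which contradicts Lemma~\ref{lem:seg}(b).
\item The gadget is $\Seg_5$ in honest round $t$. By~\eqref{eq:lower}, $(x,y)\ge C_5-(0,b_t)$. This contradicts~\eqref{eq:gamma} and Lemma~\ref{lem:seg}(b).
\item The gadget is $\Seg_0$ with offer $b_t$, honest or not. By~\eqref{eq:lower}, $(x,y)\ge C_0-(a_t,0)$, and we get the symmetric contradiction.
\item The gadget is unpaid. It then comes after round $1$, for which $\varepsilon_k(1)=1.5\cdot10^{-4}$ and $b_1=1/299$. In $\Mix^i_k$, the owner falls short of her coordinate of $C_k$ by at least $1>\varepsilon_k(1)$. In $\Seg_k$ with $k\geq1$, Lemma~\ref{lem:seg}(b) applies with $a=1$, because $91\,\varepsilon_k(1)<1$ and $101\,b_1<1$.
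\end{itemize}
So there is no bad equilibrium.
\end{proof}

\subsection{Consequences}

In both constructions, an equilibrium outcome that enters a bad gadget stays there. So both theorems also hold for the safety specification $\mathbf G\neg\bad$. Combining Theorem~\ref{thm:two} with Proposition~\ref{prop:check} gives the following.

\begin{corollary}
No computable function of the input bounds the size of a smallest strongly implementing reward machine, even for two players.
\end{corollary}

In~\cite{NP24}, the principal has a global weight function, from which the rewards she pays are subtracted. Let $\mathsf{worstNE}$ be the infimum of her mean-payoff over all equilibria. The \emph{strong improvement problem} asks whether some admissible $\RM$ makes $\mathsf{worstNE}(\Game\dagger\RM)-\mathsf{worstNE}(\Game)$ exceed a given threshold.

\begin{corollary}\label{cor:improve}
The strong improvement problem is undecidable for two players and budget $1$. Moreover, no algorithm approximates the supremum of the achievable improvements within any fixed additive error.
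\end{corollary}

\begin{proof}
Take the game of Theorem~\ref{thm:two}. Give the bad states global weight $-W$, for an integer $W\ge2$, and give all other states global weight $0$. The proof of that theorem uses equilibria only through Lemma~\ref{lem:ne}, so it applies to the state-observing strategies of~\cite{NP24}.

Without rewards, player $2$ can hold player $1$ to $-1$ from $h_0$ by using channel $0$, entering $\Seg_5$ and insisting on $U$. So entering $B$ is an equilibrium outcome, and $\mathsf{worstNE}(\Game)=-W$. If the run halts, some machine has only equilibria of global payoff at least $-1$, and the improvement is at least $W-1$. Otherwise every machine has a bad equilibrium, and the improvement is at most $0$. Finally, $W$ can be chosen arbitrarily large.
\end{proof}

\section{Conclusions \& Related and Future Work}\label{sec:conc}

\paragraph{Reward machines vs.\ memoryless schemes.}
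The bounds of~\cite{GNPW24} for weak implementation hold without any restriction on the principal's finite memory. Those for strong implementation hold when the memory is bounded in unary or there is one player, and they fail from two players on.

The closest work on rewards with memory is~\cite{NP24}, from which we take the model. Treating payments as extra choices in the graph, as in Theorem~\ref{thm:weak}, adapts their auxiliary game. Paying only along one path also underlies the incentive equilibria of Gupta et al.~\cite{GDPST15}. Corollary~\ref{cor:improve} shows that the $\mathsf{P}^{\NP}$ bound stated in~\cite{NP24} cannot hold for the strong improvement problem as defined there, either exactly or up to an additive error. It does not affect their weak variant. Hyland, Gutierrez and Wooldridge~\cite{HGW23} study finite-state taxation in a different setting, where the players have \LTL{} goals and the taxes are not capped.

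\paragraph{Equilibrium design vs.\ rational synthesis.}
A principal who commits to a machine and must then face every equilibrium resembles the leader in non-cooperative rational synthesis~\cite{KPV16,CFGR16}. Filiot, Gentilini and Raskin~\cite{FGR20} study such a leader in mean-payoff games with a single follower. Our principal cannot influence the transitions at all, and two followers already make her problem undecidable.

Encoding counters in geometrically scaled payoffs is familiar from the undecidability proof of Ummels and Wojtczak~\cite{UW11} for equilibria in randomised strategies. Here all strategies are deterministic and the equilibria of each game $\Game\dagger\RM$ can be analysed effectively. The counters are carried by the punishment values that the principal has to create.

\paragraph{Future work.}
Theorem~\ref{thm:two} uses the fact that reward machines do not see actions. For machines that do, and for turn-based games, we have decidability with one player and undecidability with ten. The cases in between remain open. We also have not treated budgets that bound the sum of the rewards over all states of the machine. Finally, our reductions destroy bad equilibria by margins that shrink exponentially along the run. It would be useful to know whether requiring a fixed positive margin restores decidability.

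\begin{thebibliography}{99}\small

\bibitem{BJPPS12} R.~Bloem, B.~Jobstmann, N.~Piterman, A.~Pnueli and Y.~Sa'ar. Synthesis of Reactive(1) designs. \emph{J. Comput. Syst. Sci.} 78(3):911--938, 2012.

\bibitem{Com26} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

\bibitem{CFGR16} R.~Condurache, E.~Filiot, R.~Gentilini and J.-F.~Raskin. The complexity of rational synthesis. In \emph{ICALP}, 2016.

\bibitem{EM79} A.~Ehrenfeucht and J.~Mycielski. Positional strategies for mean payoff games. \emph{Int. J. Game Theory} 8:109--113, 1979.

\bibitem{FGR20} E.~Filiot, R.~Gentilini and J.-F.~Raskin. The adversarial Stackelberg value in quantitative games. In \emph{ICALP}, 2020. arXiv:2004.12918.

\bibitem{GDPST15} A.~Gupta, M.~S.~K.~Deepak, B.~K.~Padarthi, S.~Schewe and A.~Trivedi. Incentive Stackelberg mean-payoff games. arXiv:1511.00188, 2015.

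\bibitem{GNPW19} J.~Gutierrez, M.~Najib, G.~Perelli and M.~Wooldridge. Equilibrium design for concurrent games. In \emph{CONCUR}, 2019.

\bibitem{GNPW24} J.~Gutierrez, M.~Najib, G.~Perelli and M.~Wooldridge. Designing equilibria in concurrent games with social welfare and temporal logic constraints. \emph{Log. Methods Comput. Sci.} 20(4):21, 2024. arXiv:2306.03045.

\bibitem{HGW23} D.~Hyland, J.~Gutierrez and M.~Wooldridge. Incentive engineering for concurrent games. In \emph{TARK}, 2023. arXiv:2307.05076.

\bibitem{KS88} S.~R.~Kosaraju and G.~F.~Sullivan. Detecting cycles in dynamic graphs in polynomial time. In \emph{STOC}, 1988.

\bibitem{KPV16} O.~Kupferman, G.~Perelli and M.~Y.~Vardi. Synthesis with rational environments. \emph{Ann. Math. Artif. Intell.} 78(1):3--20, 2016.

\bibitem{Min67} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{NP24} M.~Najib and G.~Perelli. Synthesis of reward machines for multi-agent equilibrium design. In \emph{ECAI}, 2024. Full version: arXiv:2408.10074.

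\bibitem{SC85} A.~P.~Sistla and E.~M.~Clarke. The complexity of propositional linear temporal logics. \emph{J. ACM} 32(3):733--749, 1985.

\bibitem{UW11} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in limit-average games. In \emph{CONCUR}, 2011.

\bibitem{VW94} M.~Y.~Vardi and P.~Wolper. Reasoning about infinite computations. \emph{Inf. Comput.} 115(1):1--37, 1994.

\bibitem{WEKL13} M.~Wooldridge, U.~Endriss, S.~Kraus and J.~Lang. Incentive engineering for Boolean games. \emph{Artif. Intell.} 195:418--439, 2013.

\bibitem{ZP96} U.~Zwick and M.~Paterson. The complexity of mean payoff games on graphs. \emph{Theor. Comput. Sci.} 158:343--359, 1996.

\end{thebibliography}
\end{document}
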